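# Separating Paths from Trees in Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Monadic Tree Logic* (MTL) and *Monadic Path Logic* (MPL) are obtained from *Monadic Second-Order Logic* (MSO) by letting set variables range over subtrees and over paths, respectively. Benerecetti, Bozzelli, Mogavero, and Peron proved that MPL < MTL < MSO, even on finitely-branching trees, and that the same holds under the weak and coWeak semantics. Their central result is that MPL cannot define density. We give a short, self-contained proof of that result and of all three hierarchies. Paths are separated from trees by one pair of models and one lemma, which extends a partial isomorphism along a branch. No temporal logic, automaton, or composition theorem is needed.

## I. Introduction

*Monadic Second-Order Logic* (MSO) has been a reference formalism for infinite words and trees since the decidability theorems of Büchi [5] and Rabin [10]. Several of its fragments arise by restricting the shape of the quantified sets. Restricting them to paths gives *Monadic Path Logic* (MPL) [11], which Hafer and Thomas [7] related to CTL\* on binary trees. Moller and Rabinovich [9] treated arbitrary branching, by adding counting operators to CTL\* and applying the composition method.

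Benerecetti, Bozzelli, Mogavero, and Peron [1] introduced *Monadic Tree Logic* (MTL), which quantifies over subtrees. They also considered the *weak* and *coWeak* variants of the three logics, where the quantified sets must be finite and infinite, respectively. Their main theorem consists of the strict hierarchies

$$
\mathrm{MPL}<\mathrm{MTL}<\mathrm{MSO},\qquad
\mathrm{WMPL}<\mathrm{WMTL}<\mathrm{WMSO},\qquad
\mathrm{coWMPL}<\mathrm{coWMTL}<\mathrm{coWMSO},
$$

which hold over all Kripke trees and over the finitely-branching ones [1, Corollaries 2 and 3, Theorem 4]. The difficulty lies in separating paths from trees, and in particular in showing that MPL cannot define *density* [1, Theorem 1].

The original proof first adapts the theorem of [9] to translate MPL and WMPL into variants of Counting-CTL\*. It then shows that small temporal formulae cannot distinguish certain dense trees from non-dense ones. The weak case requires a second family of trees, a normal form for formulae, and a compatibility relation on finite paths.

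Related separations are known for other properties. On finite trees, the truth of Boolean expressions is not definable even with quantification over chains [3] (see also [4]). Recently, Benerecetti, Della Monica, Matteo, Mogavero, and Puppis [2] showed that WMTL and MPL are incomparable on labelled binary trees, settling a question left open in [1]. None of these results is used below.

In this article we work directly with MPL. The nodes and paths selected by $n$ nested quantifiers are covered by $n$ branches, so it is enough to maintain an isomorphism between those branches and their counterparts in the other tree. This replaces both the translation into temporal logic and the analysis of temporal formulae. We also observe that a WMTL sentence distinguishes the same two trees, so the weak case needs no further inexpressibility argument.

Several ingredients are borrowed. The trees are those of [1], with uniform multiplicities. The density sentence and the reduction to first-order logic on chains also come from [1], and so does the idea of copying a path while capping its indices, which is used there for the path quantifier of Counting-CTL\*. The back-and-forth method is that of Fraïssé and Ehrenfeucht [6], [8]. The contribution is the invariant of Definition 2, which handles all the selected paths at once, together with the sentence of Section III-D.

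## II. Background

**Trees.** Trees are rooted, and each node has finitely many ancestors and at most countably many children. We write $x\le y$ when $y$ is a descendant of $x$, possibly $x$ itself. A *subtree* is a set of nodes that has a least element and contains every node lying between two of its members. A *path* is a linearly ordered subtree, and a *branch* is an infinite path that starts at the root. A *prefix* is a subtree containing the root, and is therefore closed under ancestors.

A tree is *dense* if it has a subtree $X$ such that every node of $X$ has a descendant in $X$ with two distinct children in $X$.

**Kripke trees.** Fix a finite non-empty set $\mathit{AP}$ of atomic propositions. A *Kripke tree* is a tree in which every node has a child and carries a subset of $\mathit{AP}$ as its label. In a Kripke tree, every node and every path lies on some branch.

**Relative expressiveness.** Over a given class of Kripke trees, $L\le L'$ means that every sentence of $L$ has an equivalent in $L'$. We write $L<L'$ if, in addition, $L'\not\le L$. All inclusions below hold over arbitrary Kripke trees, and all separations use finitely-branching ones. Each strict inclusion therefore holds over both classes.

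## III. Monadic Tree Logic

After recalling the logics, we separate trees from sets in Section III-B. Paths are separated from trees in Sections III-C and III-D.

### A. Logics and Semantic Variants

**Definition 1 (Syntax and semantics).** Formulae are generated by

$$
\varphi ::= P_a(x)\mid x\le y\mid x\in X\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x.\,\varphi\mid\exists^{\alpha}X.\,\varphi ,
$$

where $a\in\mathit{AP}$ and $P_a(x)$ says that the label of $x$ contains $a$. The symbol $\alpha$ is $\mathsf S$ in MSO, $\mathsf T$ in MTL, and $\mathsf P$ in MPL. Accordingly, $X$ ranges over sets of nodes, subtrees, or paths. This is the *full* semantics. The *weak* semantics (W) admits only finite values of $X$, and the *coWeak* semantics (coW) only infinite ones. First-order logic (FO) is the fragment without set variables.

The *depth* of a formula is its maximal number of nested quantifiers of either kind. We use the FO-definable predicates $x=y$, $\mathit{root}(x)$, and $\mathit{child}(x,y)$, the last meaning that $y$ is a child of $x$.

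A set $X$ is a subtree iff

$$
\exists r\in X.\ \forall y\in X.\ \bigl(r\le y\wedge\forall z.\,(r\le z\le y\to z\in X)\bigr),
$$

and a subtree $X$ is a path iff $\forall x,y\in X.\,(x\le y\vee y\le x)$. Relativising quantifiers to these conditions gives the inclusions.

**Proposition 1.** *Under each of the three semantics, $\mathrm{MPL}\le\mathrm{MTL}\le\mathrm{MSO}$.*

### B. Expressiveness over Chains

Fix $a\in\mathit{AP}$. For $p\ge1$, let $C_p$ be the chain $0<1<2<\cdots$, with label $\{a\}$ at the positions $i\ge p$ and the empty label elsewhere. The following argument is classical, and we include it for completeness.

**Proposition 2.** *Under each of the three semantics, $\mathrm{MTL}<\mathrm{MSO}$.*

*Proof.* Consider the MSO sentence asking for a set $X$ that contains the root and satisfies

$$
\forall x,y.\ \bigl(\mathit{child}(x,y)\wedge\neg P_a(x)\bigr)\to\bigl((x\in X\leftrightarrow y\notin X)\wedge(P_a(y)\to y\in X)\bigr).
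$$

It holds in $C_p$ iff $p$ is even. Since $X$ is unconstrained beyond position $p$, this is true under all three semantics.

The subtrees of a chain are the intervals $[y,z]$ and $[y,\infty)$. A quantifier over finite subtrees can thus be replaced by quantifiers over $y$ and $z$, a quantifier over infinite subtrees by one over $y$, and an unrestricted one by the disjunction of the two cases. Hence, on chains, every MTL sentence is equivalent to an FO sentence, whichever semantics is used.

It remains to see that FO sentences of depth $m$ do not distinguish $C_p$ from $C_{p+1}$ when $p\ge2^m$. For this it suffices that Duplicator wins the $m$-round Ehrenfeucht–Fraïssé game [8, Chapter 3]. On the $a$-labelled positions she uses the correspondence $p+i\leftrightarrow p+1+i$. On the others, she regards $-1$ and the first $a$-labelled position as already marked. With $j$ rounds left, she keeps corresponding gaps between consecutive marks either equal or both at least $2^j$. When Spoiler splits one of two equal gaps, she copies his move. When the gaps are unequal and he creates a part shorter than $2^{j-1}$, she copies that part. In the remaining case she splits her gap into two parts of length at least $2^{j-1}$. Each reply preserves the condition for $j-1$. ∎

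### C. Expressiveness under Full and coWeak Quantifications

Density is defined by the MTL sentence

$$
\delta\ :=\ \exists^{\mathsf T}X.\ \forall x\in X.\ \exists y,z\in X.\ (x\le y\wedge x\le z\wedge y\not\le z\wedge z\not\le y).
$$

Indeed, the last common ancestor of two incomparable nodes of a subtree has two children in that subtree. Every witness $X$ is infinite, so $\delta$ defines density in coWMTL too.

Fix $n\ge1$. We construct two finitely-branching Kripke trees, $\mathit{ND}_n$ and $D_n$, all of whose labels are empty. Each node $u$ has a *rank* $\rho(u)\in\{0,\dots,n\}$, which serves the construction only and is invisible to formulae.

- In both trees, the root has rank $n$.
- In both trees, a node of rank $r$ has one child of rank $r$, and $n$ children of rank $s$ for each $s<r$.
- In $D_n$ only, every node of rank $n$ has a second child of rank $n$.

There are no other nodes. Thus ranks never increase along a path, and *every node has a child of each rank up to its own*.

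**Lemma 1.** *The tree $D_n$ is dense, and $\mathit{ND}_n$ is not.*

*Proof.* The nodes of rank $n$ in $D_n$ form a complete binary subtree. Given a subtree $X$ of $\mathit{ND}_n$, choose $x\in X$ of least rank. All descendants of $x$ in $X$ have that same rank, so none of them has two children in $X$. ∎

We next show that path formulae of depth $n$ cannot tell the two trees apart. With $k$ quantifiers still to be evaluated, all ranks from $k$ upwards will be treated as equal. Let $T$ and $T'$ be the trees $\mathit{ND}_n$ and $D_n$, in either order.

**Definition 2 ($k$-match).** For $0\le k\le n$, a *$k$-match* is an order isomorphism $f\colon S\to S'$ between a prefix of $T$ and a prefix of $T'$ such that:

1. every node of $S$ has at most $n-k$ children in $S$;
2. $\min(\rho(u),k)=\min(\rho(f(u)),k)$ for every $u\in S$.

Since $S$ and $S'$ are prefixes, $f$ preserves the child relation in both directions. In particular, $f^{-1}$ is also a $k$-match.

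**Lemma 2.** *Let $f\colon S\to S'$ be a $k$-match with $k\ge1$, and let $\pi$ be a branch of $T$. Then $f$ extends to a $(k-1)$-match with domain $S\cup\pi$.*

*Proof.* If $\pi\subseteq S$, take $f$ itself. Otherwise, let $u$ be the last node of $\pi$ in $S$, and let $v_1,v_2,\dots$ be the nodes of $\pi$ after it. Put $u'=f(u)$ and

$$
r_i=\min(\rho(v_i),\,k-1).
$$

We claim that $u'$ has a child $v_1'\notin S'$ of rank $r_1$.

- **Case $\rho(u)\ge k$.** Then $\rho(u')\ge k>r_1$, so $u'$ has $n$ children of rank $r_1$. At most $n-k<n$ of them lie in $S'$.
- **Case $\rho(u)<k$.** Then $\rho(u')=\rho(u)<n$, so $u$ and $u'$ have equally many children of rank $r_1=\rho(v_1)$. Since $r_1<k$, the map $f$ pairs those in $S$ bijectively with those in $S'$. One of them, $v_1$, lies outside $S$, so one lies outside $S'$.

The sequence $r_1,r_2,\dots$ is non-increasing, so $v_1'$ starts a path $v_1',v_2',\dots$ with $\rho(v_i')=r_i$ for all $i$. This path avoids $S'$, because $S'$ is closed under ancestors. Sending each $v_i$ to $v_i'$ therefore extends $f$ to an isomorphism of prefixes. Adding a branch gives each node at most one more child, so Condition 1 holds for $k-1$. Condition 2 for $k-1$ is inherited on $S$, and holds at each $v_i$ by the choice of $r_i$. ∎

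**Lemma 3.** *Under each of the three semantics, $\mathit{ND}_n$ and $D_n$ satisfy the same MPL sentences of depth at most $n$.*

*Proof.* We prove the following by induction on $\varphi$. If $\varphi$ has depth at most $k$, $f\colon S\to S'$ is a $k$-match, and $V$ assigns nodes and subsets of $S$ to the free variables of $\varphi$, then

$$
T,V\models\varphi\iff T',f(V)\models\varphi .
$$

Atomic formulae are preserved because $f$ is an order isomorphism and all labels are empty. The Boolean cases are immediate.

Suppose that $\varphi$ is $\exists x.\,\psi$ or $\exists^{\mathsf P}X.\,\psi$, and that it holds in $T$ with witness $w$. This node or path lies on a branch. By Lemma 2, $f$ extends to a $(k-1)$-match $g$ defined on that branch. Then $g(w)$ is a node, or a path of the same cardinality as $w$, and so is admissible under the chosen semantics. By the induction hypothesis for $\psi$ and $g$, it witnesses $\varphi$ in $T'$. The converse follows by applying the same argument to $f^{-1}$.

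Finally, the map that sends the root of $T$ to the root of $T'$ is an $n$-match. ∎

As $n$ is arbitrary, Lemmata 1 and 3 give the central result.

**Theorem 1.** *No sentence of MPL, WMPL, or coWMPL defines density, even over finitely-branching trees with empty labels.*

Since $\delta$ defines density in both MTL and coWMTL, Propositions 1 and 2 yield two of the hierarchies.

**Corollary 1.** *Over arbitrary Kripke trees, and over finitely-branching ones,*

$$
\mathrm{MPL}<\mathrm{MTL}<\mathrm{MSO}\qquad\text{and}\qquad\mathrm{coWMPL}<\mathrm{coWMTL}<\mathrm{coWMSO}.
$$

### D. Expressiveness under Weak Quantifications

The same trees settle the weak case. Let $\sigma$ be the WMTL sentence saying that *there is a finite prefix $X$ in which every node has at most one child outside $X$*:

$$
\exists^{\mathsf T}X.\ \Bigl[\bigl(\exists r\in X.\ \mathit{root}(r)\bigr)\wedge\forall x\in X.\ \forall y,z\notin X.\ \bigl(\mathit{child}(x,y)\wedge\mathit{child}(x,z)\to y=z\bigr)\Bigr].
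$$

**Lemma 4.** *For every $n\ge1$, the sentence $\sigma$ holds in $\mathit{ND}_n$ and fails in $D_n$.*

*Proof.* In $\mathit{ND}_n$, let $X$ consist of the root and the nodes reached from it by steps that strictly decrease the rank. This prefix is finitely branching and has height at most $n$, so it is finite. The only child of a node $x\in X$ that lies outside $X$ is the one of rank $\rho(x)$.

In $D_n$, a witness would contain the root. With each node of rank $n$, it would also contain one of that node's two children of rank $n$. It would therefore be infinite. ∎

By Lemmata 3 and 4, no WMPL sentence is equivalent to $\sigma$. Together with Propositions 1 and 2, this gives the last hierarchy.

**Corollary 2.** *Over arbitrary Kripke trees, and over finitely-branching ones,*

$$
\mathrm{WMPL}<\mathrm{WMTL}<\mathrm{WMSO}.
$$

## IV. Discussion

We have reproved the three hierarchies of [1] and the non-definability of density in MPL. The three separations of paths from trees all rest on Lemma 2. The other results of [1], such as the comparisons across semantics and the embeddings of temporal logics, are outside the scope of this article.

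The argument gives slightly more. Lemmata 3 and 4 show that $\sigma$ has no equivalent even in full MPL, so $\mathrm{WMTL}\not\le\mathrm{MPL}$ over finitely-branching trees. That separation is due to [2], where it is stated for labelled binary trees. The trees used here need no labels but, as in [1], their branching degree grows with $n$.

Moreover, the proof of Lemma 3 uses only two facts about witnesses: they lie on a branch, and matches preserve their admissibility. It therefore applies unchanged to *chain logic* [11], which quantifies over all linearly ordered sets of nodes. Since matches preserve the distance from the root, one may also add the equal-level predicate. Neither density nor $\sigma$ is definable in these larger logics.
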